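\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{definition}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Lema}[Teo]{Lemma}

\newcommand{\lra}{\longrightarrow}
\newcommand{\VR}{\mathcal{O}}
\newcommand{\PI}{\mathfrak{p}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}
\title[Reduction of local uniformization to rank one]{A short proof of the reduction of local uniformization to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novacoski and Spivakovsky proved that local uniformization in a class of Noetherian local rings follows from the case of rank one valuations. We give a short proof of this theorem in its full generality. The same argument gives the reduction for log uniformization and, for varieties over a perfect field, for embedded local uniformization.
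\end{abstract}
\maketitle

\section{Introduction}

Local uniformization asks for a birational modification which is regular at the center of one given valuation. Zariski established it for varieties of characteristic zero in \cite{Zar}, as a step towards the resolution theorem later obtained by Hironaka \cite{Hir}. In positive characteristic it was proved for surfaces by Abhyankar \cite{Ab_1}, and Cossart and Piltant \cite{CP} treated all quasi-excellent schemes of dimension three. For recent announcements concerning varieties of higher dimension see \cite{PS}.

The main work in the known valuative proofs is done for valuations of rank one. Novacoski and Spivakovsky showed in \cite{NS_1} that this case always suffices. Let $\mathcal M$ be a class of Noetherian local rings which contains the homomorphic images of its members, and the localizations at prime ideals of their finitely generated birational extensions. A valuation centered at $R$ is a valuation of $\Quot(R)$ whose ring dominates $R$; in particular, $R$ is then a domain. Our purpose is to give a short proof of the main result of \cite{NS_1}.

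\begin{Teo}[{\cite[Theorem 1.1]{NS_1}}]\label{Teo_1}
If local uniformization holds for the rank one valuations centered at members of $\mathcal M$, then it holds for all valuations centered at members of $\mathcal M$.
\end{Teo}

The earlier proofs that we know are those of \cite{NS_1}, of its sequel \cite{NS_3} on rings with zero divisors, and of Temkin \cite[\S\S2.2--2.3]{Tem}. All of them take the center $\PI$ of a coarser valuation, make $R_\PI$ and $R/\PI$ regular by induction, and then divide the parameters of $R_\PI$ by elements outside $\PI$. In \cite{NS_1} and \cite{NS_3} the surplus generators of $\PI$ are removed one at a time, using relations modulo $\PI^2$, and a series of lemmas follows $R_\PI$ and $R/\PI$ through each blowing up. Temkin removes them all at once. To do so he first blows up to extend the parameters to the center of the valuation, then constructs an element with a prescribed annihilator, and finally computes a strict transform.

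We keep the plan of \cite{NS_1}, including its inversion of generators and its final dimension count, and our last blowing up has the same form as Temkin's. The simplification comes from reversing an inclusion. Rather than choosing parameters $y$ of $R_\PI$ inside $\PI$, we choose them so that $\PI$ lies inside their $R$-span. This only requires clearing denominators, and the identity $R[y]=R+yR[y]$ then shows that $y$ generates the new center. No relations, annihilators or strict transforms occur. The complete proof of Theorem \ref{Teo_1} consists of \S\ref{comp}, Lemma \ref{Le_1} and \S\ref{main}.

The method also applies to versions of the problem in which given elements must become monomials; they are defined in \S\ref{versions}. In log uniformization the exceptional divisor must become monomial as well. The next result was proved for classes of quasi-excellent schemes in \cite[\S2.3]{Tem}.

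\begin{Teo}\label{Teo_2}
If log uniformization holds for the rank one valuations centered at members of $\mathcal M$, then it holds for all valuations centered at members of $\mathcal M$. In particular, they all admit embedded local uniformization.
\end{Teo}

For varieties over a perfect field no hypothesis on the exceptional divisor is needed.

\begin{Teo}\label{Teo_3}
Let $\mathcal M$ be the class of local rings essentially of finite type over a perfect field $k$. If weak embedded local uniformization holds for the rank one valuations centered at members of $\mathcal M$, then embedded local uniformization holds for all valuations centered at members of $\mathcal M$.
\end{Teo}

Besides its main result, \cite{NS_1} states the reductions for weak embedded and for embedded local uniformization over an arbitrary $\mathcal M$ (Theorems 1.2 and 1.3 there). We do not prove these two variants in that generality: Theorem \ref{Teo_2} has a stronger hypothesis, and Theorem \ref{Teo_3} restricts $\mathcal M$. Their proofs in \cite{NS_1} use a step which we could not justify, and which we describe in Remark \ref{gap}. It plays no role in Theorem \ref{Teo_1}.

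\section{Preliminaries}

We use the elementary theory of valuations and of regular local rings. As in the earlier proofs, we also need that a valuation centered at a Noetherian local domain $R$ has finite rank; it is at most $\dim R$ by \cite[Theorem 1]{Ab_2}. If the rank is zero then $R$ is a field, and every version of local uniformization holds trivially.

\subsection{Composite valuations}\label{comp}

Let $\nu$ be a valuation of a field $K$, with ring $\VR_\nu$ and maximal ideal $\MI_\nu$. For a subring $A\subseteq\VR_\nu$ we write
\[
A_\nu=\{a/b\mid a,b\in A,\ \nu(b)=0\}
\]
for its localization at the center of $\nu$. This operation preserves inclusions and is idempotent, so
\begin{equation}\label{eq_1}
A\subseteq A'\subseteq A_\nu\quad\Longrightarrow\quad A'_\nu=A_\nu.
\end{equation}
If $\nu$ is centered at $R$, a \textbf{local blowing up} of $R$ is a ring $R[T]_\nu$ with $T\subseteq\VR_\nu$ finite. By (\ref{eq_1}) we have $A_\nu[T]_\nu=A[T]_\nu$, so a sequence of local blowing ups is again a local blowing up. We say that $\nu$ admits \textbf{local uniformization} if some local blowing up of $R$ is regular.

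Suppose that $\nu$ has finite rank $n\geq2$. The smallest nonzero convex subgroup of the value group gives a decomposition $\nu=\mu\circ\omega$, where $\mu$ is a valuation of $K$ of rank $n-1$ and $\omega$ is a rank one valuation of $\VR_\mu/\MI_\mu$. We keep this notation throughout, and a bar always denotes the image in $\VR_\mu/\MI_\mu$. Thus
\[
\MI_\mu\subseteq\VR_\nu=\{a\in\VR_\mu\mid \ov a\in\VR_\omega\},
\]
and $\omega(\ov a)=\nu(a)$ whenever $\mu(a)=0$. For a subring $A\subseteq\VR_\nu$ put $\PI_A=A\cap\MI_\mu$. The definitions give
\begin{equation}\label{eq_2}
A_\nu\subseteq A_\mu,\qquad \ov A=A/\PI_A,\qquad \ov{A_\mu}=\Quot(\ov A),\qquad \ov{A_\nu}=\ov A_\omega .
\end{equation}

\subsection{A criterion for regularity}

Let $B\subseteq\VR_\nu$ be a Noetherian ring such that $B_\mu$ is regular, and let $y=(y_1,\ldots,y_r)$ be a regular system of parameters of $B_\mu$. The $y_i$ need not lie in $B$, but they lie in $\MI_\mu\subseteq\VR_\nu$. We write $yB$ for the $B$-submodule of $K$ which they span. Each element of a finite set of generators of $\PI_B$ is a $B_\mu$-linear combination of the $y_i$. Taking a common denominator of the coefficients, we get
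\begin{equation}\label{eq_3}
a\,\PI_B\subseteq yB\quad\text{for some }a\in B\setminus\PI_B .
\end{equation}

In the next two lemmas we assume that $\ov B_\omega$ is also regular, and we lift a regular system of parameters of it to $x=(x_1,\ldots,x_s)$ in $B_\nu$.

\begin{Lema}\label{Le_1}
If $\PI_B\subseteq yB$, then $B[y]_\nu$ is regular, with regular system of parameters $(x,y)$.
\end{Lema}

\begin{proof}
Put $C=B[y]$ and $D=C_\nu$. Since $C=B+yC$ and $yC\subseteq\MI_\mu$, we have
\[
\ov C=\ov B\qquad\text{and}\qquad\PI_C=\PI_B+yC=yC.
\]
Localizing, we get $\PI_D=yD$ and $D/yD=\ov B_\omega$. Hence the $s+r$ elements $x,y$ generate the maximal ideal of the Noetherian local ring $D$. Moreover $D_{yD}=C_\mu=B_\mu$ by (\ref{eq_1}), so
\[
\dim D\geq\dim D/yD+\dim D_{yD}=s+r.\qedhere
\]
\end{proof}

The rest of this section is needed only for Theorems \ref{Teo_2} and \ref{Teo_3}. A \textbf{monomial} in a regular system of parameters $u$ of a regular local ring is a unit times a product of powers of the $u_i$. Since the $u_i$ are prime elements, every divisor of a monomial is a monomial. The idea of dividing by a square in the following lemma is due to Temkin \cite[\S2.2]{Tem}.

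\begin{Lema}\label{Le_2}
Let $h\in B\setminus\PI_B$ be such that $h\PI_B\subseteq yB$ and $\ov h$ is a monomial in $\ov x$. Put $y'=y/h^2$. Then $D=B[y']_\nu$ is regular with regular system of parameters $(x,y')$, and $h,y_1,\ldots,y_r$ are monomials in $(x,y')$.
\end{Lema}

\begin{proof}
The tuple $y'$ is a regular system of parameters of $B_\mu$ and $\PI_B\subseteq hy'B\subseteq y'B$, so Lemma \ref{Le_1} applies to it. By assumption there are a unit $\varepsilon$ of $B_\nu$ and an exponent $\delta$ with $\varepsilon x^\delta-h\in\PI_BB_\nu\subseteq hy'D$. Thus $\varepsilon x^\delta/h$ lies in $1+y'D$ and is a unit of $D$. Hence $h$ is a monomial, and so is $y_i=h^2y_i'$.
\end{proof}

\subsection{Embedded versions of local uniformization}\label{versions}

Let $\nu$ be centered at a Noetherian local domain $R$.

\begin{Def}
The valuation $\nu$ admits \textbf{weak embedded local uniformization} if any nonzero $f_1,\ldots,f_q\in R$ become monomials in one regular system of parameters of some regular local blowing up of $R$. It admits \textbf{embedded local uniformization} if, when $\nu(f_1)\leq\ldots\leq\nu(f_q)$, one can also achieve $f_1\mid\ldots\mid f_q$.
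\end{Def}

\begin{Obs}\label{one}
To prove either property for $\nu$, it is enough to be able to make a single element a monomial, starting from any local blowing up of $R$. Indeed, pass to $R[f_2/f_1,\ldots,f_q/f_{q-1}]_\nu$ and make $f_q$ a monomial. The equivalence of the two properties was noticed by Schoutens, with another argument; see \cite[\S3]{NS_2}.
\end{Obs}

The following is the local form of the definition in \cite[\S2.1]{Tem}.

\begin{Def}\label{log}
The valuation $\nu$ admits \textbf{log uniformization} if for every nonzero $f\in R$ there are a finite set $T\subseteq\VR_\nu$ and a nonzero $b\in R$ with $bT\subseteq R$, such that $R[T]_\nu$ is regular and $bf$ is a monomial in one of its regular systems of parameters.
\end{Def}

If $R=A_\nu$ for a subring $A$, then after multiplying $b$ by a unit of $R$ we may assume in this definition that $b\in A$ and $bT\subseteq A$.

\section{Proofs of the main results}

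Each proof is by induction on the rank. We fix a valuation $\nu=\mu\circ\omega$ of rank at least two centered at $R\in\mathcal M$. The induction hypothesis applies to $\mu$, which is centered at $R_\mu\in\mathcal M$.

\subsection{Proof of Theorem \ref{Teo_1}}\label{main}

We adjoin three finite subsets of $\VR_\nu$ to $R$.

\emph{Step 1.} By induction there is a finite set $T\subseteq\VR_\mu$ such that $S=R[T]_\mu$ is regular. If $t\in T$ is not in $\VR_\nu$, then $1/t\in\VR_\nu$ and $\mu(t)=0$, so replacing $t$ by $1/t$ does not change $S$. We may therefore assume that $A=R[T]$ lies in $\VR_\nu$.

\emph{Step 2.} By (\ref{eq_2}), the ring $\ov A_\omega$ is a homomorphic image of $A_\nu$, hence belongs to $\mathcal M$, and its field of fractions is $\ov S$. The restriction of $\omega$ to $\ov S$ has rank at most one. By hypothesis there is a finite set $U\subseteq S$ such that $\ov U\subseteq\VR_\omega$ and $\ov A[\ov U]_\omega$ is regular. Then $B=A[U]$ lies in $\VR_\nu$, the ring $\ov B_\omega$ is regular, and $B_\mu=S$ by (\ref{eq_1}).

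\emph{Step 3.} Take a regular system of parameters of $S$ and divide it by the element $a$ of (\ref{eq_3}), which is a unit of $S$. We obtain a regular system of parameters $y$ with $\PI_B\subseteq yB$. By Lemma \ref{Le_1}, the local blowing up $R[T,U,y]_\nu=B[y]_\nu$ is regular. \qed

\subsection{Proof of Theorem \ref{Teo_2}}

Let $f\in R$ be nonzero. We repeat the three steps, keeping track of denominators.

By induction there are a finite set $T\subseteq\VR_\mu$ and $b\in R$ with $bT\subseteq R$, such that $S=R[T]_\mu$ is regular and $bf$ is a monomial in a regular system of parameters $y$ of $S$. Whenever Step 1 replaces $t$ by $1/t$, we replace $b$ by $b\cdot bt\in R$. As $t$ is a unit of $S$, this preserves all these conditions. So we may assume that $A=R[T]\subseteq\VR_\nu$ and, after multiplying $y$ by a unit of $S$, that the $y_i$ lie in $A$. By (\ref{eq_3}) we can choose $\alpha,\beta,a\in A\setminus\PI_A$ such that
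\begin{equation}\label{eq_4}
\beta bf=\alpha y^\gamma,\qquad a\in\alpha A,\qquad a\PI_A\subseteq yA.
\end{equation}

Apply log uniformization to $\ov a\in\ov A_\omega$, and lift the resulting numerators and their common denominator from $\ov A$ to $A$. This gives $c\in A\setminus\PI_A$ and a finite set $U\subseteq c^{-1}A$ such that $B=A[U]$ lies in $\VR_\nu$, the ring $\ov B_\omega$ is regular, and $\ov{ac}$ is a monomial in it. Again $B_\mu=S$. Since $\PI_B$ is finitely generated and $B\subseteq A[1/c]$, we have $c^N\PI_B\subseteq\PI_AB$ for some $N\geq1$. Therefore $h=ac^N$ satisfies the hypotheses of Lemma \ref{Le_2}. The ring
\[
D=R[T,U,y/h^2]_\nu
\]
is thus regular, and $h$ and the $y_i$ are monomials in it. By (\ref{eq_4}), $bf$ divides $hy^\gamma$, so it is a monomial too.

Finally, $h\in A\subseteq R[1/b]$, so $g=b^mh\in R$ for some $m$. The sets $T$, $U$ and $y/h^2$ lie in $A[1/h]\subseteq R[1/(bg)]$. Hence a power of the monomial $bg\in R$ is a common denominator for them, as Definition \ref{log} requires. The last assertion of the theorem follows from Remark \ref{one}. \qed

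\subsection{Proof of Theorem \ref{Teo_3}}

We use two standard facts from \cite[\S17]{EGA}. A regular local ring essentially of finite type over a perfect field $k$ is a localization of an \'etale algebra over a polynomial ring over $k$. If a local ring $P'$ is a localization of an \'etale algebra over a regular local ring $P$, and $P\to P'$ is local, then $P'$ is regular and every regular system of parameters of $P$ is one of $P'$.

By Remark \ref{one} it suffices to make one nonzero $f\in R$ a monomial. Perform Steps 1 and 2 of \S\ref{main}, choosing $S$ by induction so that $f$ is a monomial in a regular system of parameters $y$ of $S$. Localizing, we get a local blowing up $A$ of $R$ such that $A_\mu=S$ and $\ov A$ is regular. Choose $\alpha,\beta,a$ as in (\ref{eq_4}), with $b=1$.

Take $z=(z_1,\ldots,z_d)$ in $A$ such that $Q=k[\ov z]$ is a polynomial ring in the $\ov z_i$ and $\ov A$ is a localization of an \'etale $Q$-algebra. Then $k(z)\subseteq S$, and the residue map sends $k(z)$ isomorphically onto $\Quot(Q)$. The element $\ov a$ is algebraic over $Q$, so it divides in $\ov A$ a nonzero $g\in Q$, namely the constant term of an equation of least degree. Apply the hypothesis to $g\in Q_\omega$. We obtain a finite set $U\subseteq k(z)\cap\VR_\nu$ such that $P=Q[\ov U]_\omega$ is regular and $g$ is a monomial in $P$.

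Put $B=A[U]$, so that $B_\mu=S$. As $B$ is generated by $A$ and $k[z,U]\cong Q[\ov U]$, there are surjections
\[
\ov A\otimes_QQ[\ov U]\lra B/\PI_AB\lra\ov B.
\]
Their composition is injective, because flatness embeds the first ring in $\ov A\otimes_Q\Quot(Q)\subseteq\Quot(\ov A)$. So both maps are isomorphisms, which has two consequences. First, $\PI_B=\PI_AB$, whence $a\PI_B\subseteq yB$. Second, $\ov B_\omega$ is a localization of an \'etale $P$-algebra and dominates $P$. Hence it is regular, and $g$ and its divisor $\ov a$ are monomials in it.

By Lemma \ref{Le_2} with $h=a$, the local blowing up $B[y/a^2]_\nu$ of $R$ is regular and $ay^\gamma$ is a monomial in it. So is its divisor $f$. \qed

\begin{Obs}\label{gap}
In \cite[\S\S3.2--3.3]{NS_1} relations like (\ref{eq_3}) are written for generators of $\PI_R$, and their coefficients are made monomials by blowing up $R/\PI_R$. After lifting this to a local blowing up $R'$ of $R$, the same relations are used for generators of $\PI_{R'}$. However, $\PI_R$ need not generate $\PI_{R'}$.

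For example, let $R=k[v,w]_{(v,w)}$ and $y=w^2-v^3$. Let $\mu$ be the $y$-adic valuation and let $\omega$ be the valuation centered at the cusp $R/yR$. If $\ov{R'}$ is regular, then it is a discrete valuation ring. Were $\PI_{R'}=yR'$, the maximal ideal of $R'$ would be principal, because $y$ lies in its square. This is impossible, since $\dim R'\geq2$.

New relations are therefore needed, and nothing guarantees that their coefficients are monomials. In Theorem \ref{Teo_2} they are controlled by the denominator $c$, and in Theorem \ref{Teo_3} they are avoided by the choice of $U$. We do not know how to handle them for an arbitrary $\mathcal M$ under the weak embedded hypothesis alone. In Theorem \ref{Teo_1} the question does not arise, because $a$ is chosen last.
\end{Obs}

\end{document}
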